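\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
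\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Finiteness of equilibrium states\\
for products of non-invertible matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a potential which is a product of positive powers of norms of matrix
products, such as Falconer's singular value function, we prove that the number
of ergodic equilibrium states is at most the product of the dimensions, provided
that the pressure is finite. The bound is sharp, and was known for invertible
matrices by a theorem of Bochi and Morris. We also find the support of each state
and prove a Gibbs inequality. The proofs rest on the group factor of the Rees
decomposition at a word of minimal rank.
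\end{abstract}

\section{Introduction}

Let $\sA$ be a finite alphabet. We study the potential
\begin{align}
\Phi(u)=\prod_{j=1}^k\big\|A^{(j)}_{u_1}A^{(j)}_{u_2}\cdots A^{(j)}_{u_n}\big\|^{\beta_j}
\quad\text{for words $u=u_1\cdots u_n$ in $\sA$},
\label{eq:Phi}
\end{align}
where the $A^{(j)}_a$, $a\in\sA$, are real $d_j\times d_j$ matrices and
$\beta_1,\dots,\beta_k$ are positive numbers. The leading example is the singular
value function, whose equilibrium states are the natural candidates for measures
of maximal dimension on a self-affine set.

The question is how many ergodic equilibrium states $\Phi$ can have. Uniqueness
holds if any two words $u$ and $w$ can be joined by a word $v$ of bounded length
so that $\Phi(uvw)\ge c\,\Phi(u)\Phi(w)$. When the $j$th family of matrices is
irreducible, such a $v$ exists for the $j$th norm alone, and one might hope that a
single $v$ serves all $j$. This is false in general. Bochi and Morris \cite{BM}
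overcame the difficulty for invertible matrices by working in the algebraic group
that they generate, and obtained the bound $d_1\cdots d_k$. Their method leaves
open the case of singular matrices. There the ambient group is missing, and a word
that serves one index $j$ may annihilate another.

We settle this case. Although there is no single group, a typical product reaches
a minimal rank, and from then on it moves in a group.

\subsection{Equilibrium states and the factors that carry them}

Matrices act on row vectors, and all norms of linear maps are operator norms.
Subspaces and quotients of $\bR^d$ are given their Euclidean norms. For a family
$(B_a)_{a\in\sA}$ we write $B_u=B_{u_1}\cdots B_{u_n}$. Let $\sigma$ be the shift
on $\sA^{\bZ}$ and put $[u]=\{x:x_0\cdots x_{n-1}=u\}$. For a $\sigma$-invariant
probability $\mu$, let $h(\mu)$ be its entropy and let
\begin{align*}
\lambda(B,\mu)=\inf_{n\ge1}\frac1n\int\log\|B_{x_0\cdots x_{n-1}}\|\,\mu(dx)
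\in[-\infty,\infty).
\end{align*}
If $\mu$ is ergodic, this is also the a.s.\ limit of
$n^{-1}\log\|B_{x_0\cdots x_{n-1}}\|$, by Kingman's theorem. We abbreviate
$\lambda_j(\mu)=\lambda(A^{(j)},\mu)$ and $\Lambda(\mu)=\sum_j\beta_j\lambda_j(\mu)$.

\begin{Def}
The \emph{pressure} of $\Phi$ is
$P=\lim_n n^{-1}\log\sum_{|u|=n}\Phi(u)$. An invariant probability $\mu$ is an
\emph{equilibrium state} if $h(\mu)+\Lambda(\mu)=P$.
\end{Def}

By the subadditive variational principle \cite{CFH} and upper semicontinuity, $P$
is the maximum of $h+\Lambda$, and it is attained at an ergodic measure. If
$P=-\infty$, then every invariant probability is an equilibrium state. We
therefore \emph{assume throughout that $P>-\infty$}. Then all $\lambda_j(\mu)$ are
finite for an equilibrium state $\mu$.

Put $T_u=A^{(1)}_u\otimes\cdots\otimes A^{(k)}_u$, so that
$\|T_u\|=\prod_j\|A^{(j)}_u\|$. Choose a maximal chain
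\begin{align*}
0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_m=\bR^{d_1}\otimes\cdots\otimes\bR^{d_k}
\end{align*}
of subspaces invariant under all $T_a$, and let $\pi_i(u)$ be the map induced by
$T_u$ on $F_i/F_{i-1}$. We call $\pi_1,\dots,\pi_m$ the \emph{factors}. Each of
them is irreducible, and $m\le d_1\cdots d_k$. The following fact is known (see
\cite{FK}); a proof is recalled in the Appendix.

\begin{Prop}\label{prop:tri}
If $\mu$ is ergodic, then $\sum_j\lambda_j(\mu)=\max_i\lambda(\pi_i,\mu)$.
\end{Prop}

\begin{Def}
A factor $\pi$ \emph{carries} an ergodic probability $\mu$ if
\[
\lambda(\pi,\mu)=\sum_j\lambda_j(\mu)>-\infty .
\]
\end{Def}

Note that in this case $\pi(u)\ne0$ for every word $u$ with $\mu[u]>0$.

\subsection{The group factor of a semigroup of matrices}

The kernel of a finite semigroup of mappings consists of the mappings of minimal
rank. It has a Rees decomposition $LGR$, and the group factor $G$ acts on the image
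of a chosen element of the kernel. We need the linear version of this group.

Write $\rk(u)=\sum_j\rank A^{(j)}_u$. Let $z$ be a non-empty word such that
$A^{(j)}_z\neq0$ for all $j$, and put $U_j(z)=\bR^{d_j}A^{(j)}_z$. A word $w$,
possibly empty, is a \emph{loop at $z$} if $zw$ ends with $z$. The loops form a
monoid, and $A^{(j)}_w$ maps $U_j(z)$ into itself for every loop $w$. We denote the
restriction by $g^j_z(w)$, and put $g_z(w)=(g^1_z(w),\dots,g^k_z(w))$. The loop is
\emph{regular} if all $g^j_z(w)$ are invertible, that is, if $\rk(zw)=\rk(z)$.

Let $\cR(z)$ be the monoid of regular loops at $z$. The \emph{group factor} $G(z)$
is the closure of $g_z(\cR(z))$ in $\prod_j\GL(U_j(z))$ for the Zariski topology,
whose closed sets are the zero sets of real polynomials in the entries.

\begin{Prop}\label{prop:group}
The set $G(z)$ is a group. Its irreducible components are the cosets of a normal
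subgroup $H(z)$ of finite index, and each of them meets $g_z(\cR(z))$. Put
\[
\cL(z)=\{w\in\cR(z):g_z(w)\in H(z)\}.
\]
Then $g_z(\cL(z))$ is dense in $H(z)$. Consequently, given finitely many polynomial
maps none of which vanishes identically on $H(z)$, there is $w\in\cL(z)$ such that
none of them vanishes at $g_z(w)$.
\end{Prop}

This too is standard, and its proof is given in the Appendix.

\subsection{Main result}\label{subsec:main}

Let $\pi$ be a factor which does not vanish on all letters. Among the non-empty
words $z$ with $\pi(z)\ne0$, fix one for which $\rk(z)$ is least. Fix also a finite
set $\cD\subset\cR(z)$ such that $g_z(\cD)$ meets every coset of $H(z)$.

Suppose given $H(z)$-invariant subspaces $U^-_j\subsetneq U^+_j\subset U_j(z)$, and
put $Y_j=U^+_j/U^-_j$. Let $\cM$ be the monoid of all words $w$ such that
$A^{(j)}_w$ preserves $U^+_j$ and $U^-_j$ for every $j$. It contains $\cL(z)$. For
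$w\in\cM$, let $B^{(j)}_w$ be the map induced on $Y_j$, and put
\begin{align}
\varphi(w)=\prod_j\|B^{(j)}_w\|^{\beta_j}\ \le\ \Phi(w).
\label{eq:phi}
\end{align}

\begin{Prop}\label{prop:Y}
The subspaces $U^\pm_j$ can be chosen so that each $Y_j$ is irreducible under
$H(z)$ and the following hold for some $c>0$ and some finite set $\cS_0$ of pairs of
words.
\begin{enumerate}
\item A loop $w$ at $z$ is regular if and only if $\pi(zw)\neq0$.
\item For every $w\in\cR(z)$ there are $t,t'\in\cD$ such that $twt'\in\cL(z)$ and
$\prod_j\|B^{(j)}_{twt'}\|\ge c\|\pi(zw)\|$.
\item For every word $y$ with $\pi(y)\ne0$ there is $(s,s')\in\cS_0$ such that
$sys'\in\cL(z)$ and $\prod_j\|B^{(j)}_{sys'}\|\ge c\|\pi(y)\|$.
\end{enumerate}
Moreover, $s'$ ends with $z$ for every $(s,s')\in\cS_0$.
\end{Prop}

Proposition \ref{prop:Y} is proved in Section \ref{sec:kraft}. With this choice of
the $Y_j$, define
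\begin{align}
\widetilde\varphi(w)=\max\{\varphi(twt'):t,t'\in\cD,\ twt'\in\cL(z)\},
\quad w\in\cR(z).
\label{eq:phitilde}
\end{align}
Our main theorem, to be proved in Section \ref{sec:proof}, reads as follows.

\begin{Thm}\label{thm:main}
Let the matrices in \eqref{eq:Phi} be arbitrary, and suppose $P>-\infty$.
\begin{enumerate}
\item Every ergodic equilibrium state is carried by some factor, and no factor
carries two of them. Hence $\Phi$ has at most $d_1\cdots d_k$ ergodic equilibrium
states.
\item If the ergodic equilibrium state $\mu$ is carried by $\pi$, then
$\mu[u]>0$ if and only if $\pi(u)\ne0$.
\item In that case there is $C\ge1$ such that
\begin{align*}
C^{-1}\widetilde\varphi(w)\le e^{P|w|}\mu[zw]\le C\,\widetilde\varphi(w)
\quad\text{for all $w\in\cR(z)$}.
\end{align*}
\end{enumerate}
\end{Thm}

For a $d\times d$ matrix $A$ with singular values $\alpha_1\ge\cdots\ge\alpha_d$,
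a non-integer $s\in(0,d)$ and $\ell=\lfloor s\rfloor$, the singular value function is
\begin{align*}
\Phi^s(A)=\alpha_1\cdots\alpha_\ell\,\alpha_{\ell+1}^{s-\ell}
=\|A^{\wedge\ell}\|^{\ell+1-s}\,\|A^{\wedge(\ell+1)}\|^{s-\ell}.
\end{align*}
Thus the case $k=2$ of the theorem gives the following.

\begin{Cor}
Let $(A_a)_{a\in\sA}$ be arbitrary real $d\times d$ matrices and let $s\in(0,d)$ be
a non-integer. If $u\mapsto\Phi^s(A_u)$ has finite pressure, then it has at most
$\binom{d}{\lfloor s\rfloor}\binom{d}{\lceil s\rceil}$ ergodic equilibrium states.
\end{Cor}

For invertible matrices, deleting a letter always lowers the pressure \cite{BM}.
In general there is the following criterion.

\begin{Cor}\label{cor:delete}
Deleting a letter $a$ from $\sA$ strictly lowers the pressure if and only if
$\pi(a)\ne0$ for every factor $\pi$ that carries an ergodic equilibrium state.
\end{Cor}

\subsection{Historical remarks}

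The singular value function is due to Falconer \cite{Fa}. K\"aenm\"aki \cite{Ka}
proved that it has equilibrium states and asked about their number. For $k=1$,
Feng and K\"aenm\"aki \cite{FK} obtained the bound $d_1$ without assuming
invertibility, building on Feng \cite{Fe}. If the ratios $\beta_i/\beta_j$ are
rational, then $\Phi$ is a power of the norm of a tensor product, so their theorem
gives finiteness, but with a bound that grows with the denominators.

For invertible matrices and arbitrary exponents, K\"aenm\"aki and Morris \cite{KM}
treated the singular value function in dimension three. Bochi and Morris \cite{BM}
proved in general that there are at most $d_1\cdots d_k$ ergodic equilibrium
states, that they are fully supported, and that they satisfy a Gibbs inequality.
Morris \cite{Mo} later studied their Bernoulli property, which we do not consider.
Self-affine sets with singular maps are studied, for instance, in \cite{KN}. To our
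knowledge, finiteness for singular matrices and irrational exponents was not known
before.

Our starting point is the method of Ito, Sera and Yano \cite{ISY}. They analyse a
stationary composition of random mappings of a finite set by waiting until it
reaches minimal rank, reading the rest of the motion in the group factor of the
Rees decomposition, and separating a normal subgroup from the finite quotient. We
do the same with linear maps, the normal subgroup being $H(z)$. The groups attached
to linear semigroups are treated in Okni\'nski \cite{Ok}, and the word $z$
represents what is called the apex of $\pi$ in the representation theory of monoids
\cite{St}.

Two other ingredients are borrowed. Lemma \ref{lem:glue} is the argument of
\cite{BM}, applied to the group factor. The last step of Lemma \ref{lem:typical} is
a device of Bowen \cite{Bo}. The main new step is Proposition \ref{prop:pass}. It
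compares the group factor of a measure with that of the factor which carries it,
although the two may a priori belong to different ranks.

\subsection{Organization}

Section \ref{sec:ex} contains examples. In Section \ref{sec:kraft} we prove
Proposition \ref{prop:Y} and an inequality of Kraft type. Theorem \ref{thm:main}
and Corollary \ref{cor:delete} are proved in Section \ref{sec:proof}. In Section
\ref{sec:sofic} we pass from the full shift to sofic shifts. The two standard facts
quoted above are proved in the Appendix, Section \ref{sec:app}.

\section{Example}\label{sec:ex}

Let $\sA=\{a,b,c\}$, $k=2$, $d_1=d_2=2$ and $t>1$. Put
\begin{align*}
A^{(1)}_a=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
A^{(2)}_a=\begin{pmatrix}1&0\\0&t\end{pmatrix},\quad
A^{(j)}_b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
A^{(j)}_c=\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\end{align*}
Both families are irreducible. Writing $e_{pq}=e_p\otimes e_q$, we may take
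$F_1=\langle e_{11}-e_{22}\rangle$ and $F_2=\langle e_{11},e_{22}\rangle$. The
values of the three factors on $(a,b,c)$ are
\begin{align*}
\pi_1:\ (t,-1,0),\qquad \pi_2:\ (t,1,1),\qquad
\pi_3:\ \Big(\diag(t^2,1),\ \begin{pmatrix}0&1\\1&0\end{pmatrix},\ 0\Big).
\end{align*}

For $\pi_2$ we may take $z=c$. Then $U_j(z)=Y_j=\bR e_1$, and the loop
$w=a^pba^qc$ has $g_z(w)=(t^p,t^q)$. So $G(z)=H(z)=(\bR^\times)^2$. The factor sees
only the product $t^{p+q}$, whereas the group factor separates it and yields
$\varphi(w)=t^{\beta_1p+\beta_2q}$.

For $\pi_3$ we may take $z=a$. Then $U_j(z)=\bR^2$, and $H(z)$ is the group of pairs
$(\diag(\xi,\eta),\diag(\eta,\xi))$, which has index two in $G(z)$. We may take
$Y_1=\bR e_1$ and $Y_2=\bR e_2$.

Every product has exactly one non-zero entry in each row. Hence $\Phi(u)$ is
comparable to the total weight of the paths labelled $u$ in a weighted graph on the
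pairs $(p,q)$. This graph has the strong components $\{(1,1),(2,2)\}$ and
$\{(1,2),(2,1)\}$, with weight matrices
\begin{align*}
M_+=\begin{pmatrix}t^{\beta_1}+1&1\\2&t^{\beta_2}\end{pmatrix}
\quad\text{and}\quad
M_-=\begin{pmatrix}t^{\beta_1+\beta_2}&1\\1&1\end{pmatrix}.
\end{align*}
Thus $e^P$ is the larger of the two spectral radii. They tend to $3$ and $2$ as
$t\downarrow1$, and the second is the larger one for large $t$. So they coincide for
some $t>1$.

For this $t$, the Markov measures associated with $M_+$ and $M_-$ project to ergodic
equilibrium states $\mu_+$ and $\mu_-$. The first is fully supported and is carried
by $\pi_2$. The second omits the letter $c$ and is carried by $\pi_3$. Long typical
products have rank one under $\mu_+$ and rank two under $\mu_-$.

Let us also check that the bound in Theorem \ref{thm:main} is attained. Take one
letter for each $(p_1,\dots,p_k)$ with $1\le p_j\le d_j$, and let its $j$th matrix be
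the projection onto the $p_j$th coordinate. Then $\Phi(u)=1$ if $u$ is a power of one
letter, and $\Phi(u)=0$ otherwise. So each of the $d_1\cdots d_k$ fixed points of
$\sigma$ supports an equilibrium state. If $k\ge2$, we can make all $k$ families
irreducible without changing these states, by adding letters at which one of the
$k$ matrices is zero.

\section{Group factors and a Kraft inequality}\label{sec:kraft}

Throughout this section $\pi$ and $z$ are as in Subsection \ref{subsec:main}. Here
and below, $c$ and $C$ denote positive constants that do not depend on the variable
words and may change from line to line.

\begin{proof}[Proof of Proposition \ref{prop:Y}]
Let $\pi$ act on $V=F/F'$, and put $V_0=V\pi(z)\ne0$. Then
\[
V_0\cong FT_z/(FT_z\cap F'),\qquad FT_z\subset\textstyle\bigotimes_jU_j(z).
\]
If $w$ is a loop, then $zw=w'z$ for some word $w'$, so $FT_zT_w\subset FT_z$. Thus
$FT_z$ and $FT_z\cap F'$ are invariant under all loops. Invariance is a closed
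condition, so they are invariant under $G(z)$. Hence $G(z)$ acts on $V_0$, and
$g_z(w)$ acts as the restriction of $\pi(w)$.

(i) If $\pi(zw)\neq0$, then $\rk(zw)=\rk(z)$ by the choice of $z$. Conversely, a
regular loop acts invertibly on $V_0$, so $\pi(zw)\ne0$.

(ii) Let $0\ne\xi\in V_0$. As $y$ runs through all words, the vectors $\xi\pi(y)$
span $V$, so the vectors $\xi\pi(yz)$ span $V_0$. By (i), each loop $yz$ is either
regular or zero on $V_0$. Therefore $V_0$ is irreducible under $G(z)$.

Let $Z$ be a minimal non-zero $H(z)$-invariant subspace of $V_0$. The sum of the
spaces $Z\pi(t)$, $t\in\cD$, is $G(z)$-invariant, so it equals $V_0$. Composition
series of the $U_j(z)$ under $H(z)$ give a filtration of $\bigotimes_jU_j(z)$ whose
quotients are tensor products of composition factors. By the Jordan--H\"older
theorem, $Z$ is isomorphic to a subquotient of one of these products, say
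$Y_1\otimes\cdots\otimes Y_k$. This defines the $Y_j$, and we have
\begin{align}
\|\pi(w)|_Z\|\le C\prod_j\|B^{(j)}_w\|,\quad w\in\cL(z).
\label{eq:Z}
\end{align}
Now let $w\in\cR(z)$. For each $t\in\cD$ choose $t'\in\cD$ with $twt'\in\cL(z)$.
Since $\pi(t')$ is invertible on $V_0$,
\begin{align*}
\|\pi(zw)\|\le C\|\pi(w)|_{V_0}\|\le C\max_{t\in\cD}\|\pi(tw)|_Z\|
\le C\max_{t\in\cD}\|\pi(twt')|_Z\|.
\end{align*}
Together with \eqref{eq:Z}, this gives (ii).

(iii) By irreducibility of $\pi$, finitely many of the spaces $V\pi(zs_1)$ span $V$,
and finitely many of the maps $\pi(s_2z)$ have no common kernel. With $s_1$ and $s_2$
ranging over these finite sets, $X\mapsto\max\|\pi(zs_1)X\pi(s_2z)\|$ is a norm on
$\End(V)$. So, given $y$ with $\pi(y)\ne0$, some loop $w=s_1ys_2z$ satisfies
$\|\pi(zw)\|\ge c\|\pi(y)\|>0$. It is regular by (i). Apply (ii), and let $\cS_0$
consist of the pairs $(ts_1,s_2zt')$. The word $s_2zt'$ ends with $z$ because $t'$ is
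a loop.
\end{proof}

\begin{Lem}\label{lem:glue}
There are a finite set $\cC\subset\cL(z)$ and $c_0>0$ such that, for all
$w,w'\in\cM$, some $v\in\cC$ satisfies
$\varphi(wvw')\ge c_0\,\varphi(w)\varphi(w')$.
\end{Lem}

\begin{proof}
Let $X_j,X'_j\in\End(Y_j)$ have norm one. Since $Y_j$ is irreducible under $H(z)$,
the map $g\mapsto X_jgX'_j$ does not vanish identically on $H(z)$. By Proposition
\ref{prop:group}, there is $v\in\cL(z)$ with $X_jB^{(j)}_vX'_j\ne0$ for all $j$. This
condition is open in the $X_j$ and $X'_j$. By compactness of the unit spheres,
finitely many words $v$ suffice, with a uniform lower bound on the norms. The lemma
follows by homogeneity.
\end{proof}

For a finite set $\cS$ of pairs of words and any word $u$, put
\begin{align*}
\varphi_{\cS}(u)=\max\{\varphi(sus'):(s,s')\in\cS,\ sus'\in\cM\},
\end{align*}
with $\max\emptyset=0$. By \eqref{eq:phi} we have $\varphi_{\cS}\le C\Phi$. A set of
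non-empty words is \emph{prefix-free} if none of its words is a proper prefix of
another.

\begin{Lem}[Kraft inequality]\label{lem:kraft}
For every finite $\cS$ there is $K<\infty$ such that
\begin{align*}
\sum_{u\in\cU}\varphi_{\cS}(u)e^{-P|u|}\le K
\quad\text{for every prefix-free set $\cU$}.
\end{align*}
\end{Lem}

\begin{proof}
We may assume that $\cU$ is finite and that $\varphi_{\cS}>0$ on $\cU$. Call the sum
$\Sigma$. Given $u^1,\dots,u^n\in\cU$, choose $(s_i,s'_i)\in\cS$ attaining
$\varphi_{\cS}(u^i)$. Applying Lemma \ref{lem:glue} $n$ times, starting from the
empty word, we find $v_1,\dots,v_n\in\cC$ such that
\begin{align*}
y=v_1s_1u^1s'_1\cdots v_ns_nu^ns'_n
\quad\text{satisfies}\quad
\Phi(y)\ge\varphi(y)\ge c_0^n\prod_i\varphi_{\cS}(u^i).
\end{align*}
As $\cU$ is prefix-free, the words $u^i$ are determined by $y$ together with the
$v_i$ and the pairs $(s_i,s'_i)$. Let $\ell$ be the largest value of $|vss'|$ for
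$v\in\cC$ and $(s,s')\in\cS$, and let $L=\ell+\max_{u\in\cU}|u|$. Then
\begin{align*}
\big(c_0e^{-|P|\ell}\,\Sigma\big)^n
\le(\#\cC\,\#\cS)^n\sum_{|y|\le nL}\Phi(y)e^{-P|y|}.
\end{align*}
The last sum is at most $e^{o(n)}$, by the definition of $P$. Letting $n\to\infty$
gives $\Sigma\le c_0^{-1}e^{|P|\ell}\,\#\cC\,\#\cS$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section $\mu$ is an ergodic equilibrium state carried by the factor
$\pi$. The objects $z$, $Y_j$, $\cM$ and $\varphi$ are those attached to $\pi$; they
do not depend on $\mu$. We do not yet know that $\mu[z]>0$.

\subsection{Cutting a typical sequence into loops}

\begin{Def}
A \emph{renewal} of $\mu$ is a pair $(\cW,E)$, where $\cW$ is a prefix-free set and
$E$ is a Borel set with $\mu(E)>0$, having the following property. Under
$\nu=\mu(\,\cdot\mid E)$, the sequence $x_0x_1\cdots$ is a.s.\ a concatenation
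$W_1W_2\cdots$ of words of $\cW$, the process $(W_n)$ is stationary and ergodic, and
$\bE|W_1|<\infty$.
\end{Def}

We write $W_{1,n}=W_1\cdots W_n$, and denote its law by $\nu_n$. This is a
probability on the set $\cW^n$ of concatenations of $n$ words of $\cW$, which is
again prefix-free.

Let $\zeta$ be a non-empty word with $\mu[\zeta]>0$ for which $\rk(\zeta)$ is least.
All $A^{(j)}_\zeta$ are non-zero, because the $\lambda_j(\mu)$ are finite. Put
$E_\zeta=\{x:x_{-|\zeta|}\cdots x_{-1}=\zeta\}$.

\begin{Lem}\label{lem:renewal}
Let $\cK$ be $\cR(\zeta)$ or $\cL(\zeta)$, and let $\cW$ be the set of non-empty
words of $\cK$ that have no shorter non-empty prefix in $\cK$. Then $\mu$ has a
renewal $(\cW,E)$ with $E\subset E_\zeta$. If $\cK=\cR(\zeta)$, we may take
$E=E_\zeta$.
\end{Lem}

\begin{proof}
For a.e.\ $x\in E_\zeta$, let $w(x)$ be the shortest non-empty prefix of
$x_0x_1\cdots$ which is a loop at $\zeta$. Then $Sx=\sigma^{|w(x)|}x$ is the first
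return map to $E_\zeta$. It is ergodic, and $|w(x)|$ is integrable by Kac's formula.
Almost surely $\mu[\zeta w(x)]>0$, so $w(x)$ is regular by the choice of $\zeta$. This
settles the case $\cK=\cR(\zeta)$.

For the other case let $\Gamma=G(\zeta)/H(\zeta)$, and consider the skew product
\[
(x,\gamma)\mapsto\big(Sx,\ \gamma\,g_\zeta(w(x))\big)
\]
on $E_\zeta\times\Gamma$, with the product measure. An invariant set meets almost all
fibres in the same number of points. So there are finitely many ergodic components,
each of positive measure. One of them meets $E_\zeta\times\{1\}$ in a set
$E\times\{1\}$ of positive measure. The first return map to this set is ergodic, and
it advances $x$ by the shortest non-empty prefix lying in $\cL(\zeta)$. The length of
that prefix is integrable, again by Kac's formula.
\end{proof}

\begin{Lem}\label{lem:typical}
Let $(\cW,E)$ be a renewal of $\mu$. Let $\psi$ be a positive submultiplicative
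function on $\bigcup_{n\ge1}\cW^n$ such that $\psi\le C\varphi_{\cS}$ for some finite
$\cS$, and
\begin{align}
\frac{\log\psi(W_{1,n})}{|W_{1,n}|}\longrightarrow\Lambda(\mu)\quad\text{a.s.}
\label{eq:exponent}
\end{align}
Then there is $c_1>0$ such that, for all $n\ge1$ and all $\cT\subset\cW^n$ with
$\nu_n(\cT)\ge1/2$,
\begin{align*}
\sum_{u\in\cT}\psi(u)e^{-P|u|}\ge c_1.
\end{align*}
\end{Lem}

\begin{proof}
Let $L=\bE|W_1|$, so that $|W_{1,n}|/n\to L$ a.s. The Shannon entropy
$\Ent(\nu_n)$ is at most $nL\log(2\#\sA)$, so it is finite. Since
$\nu_n(u)\le\mu[u]/\mu(E)$, the Shannon--McMillan--Breiman theorem and Fatou's lemma
give $\liminf_n\Ent(\nu_n)/n\ge Lh(\mu)$. By subadditivity,
\[
\Ent(\nu_n)\ge nLh(\mu)\quad\text{for every $n$}.
\]
The positive part of $\log\psi(W_1)$ is integrable, because $\psi\le C\Phi$. So
Kingman's theorem and \eqref{eq:exponent} give
\[
\bE\log\psi(W_{1,n})\ge nL\Lambda(\mu)\quad\text{for every $n$}.
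\]
Put $p(u)=\psi(u)e^{-P|u|}$, and write $p(\cT)$ for the sum of $p$ over $\cT$. As
$h(\mu)+\Lambda(\mu)=P$, the last two inequalities add up to
\begin{align}
\sum_u\nu_n(u)\log\frac{p(u)}{\nu_n(u)}\ge0.
\label{eq:free}
\end{align}
By Lemma \ref{lem:kraft}, there is $K\ge1$ with $p(\cW^n)\le K$ for all $n$. Let
$\theta=\nu_n(\cT)$. Applying Jensen's inequality in \eqref{eq:free} on $\cT$ and on
its complement, we get
\begin{align*}
0\le\theta\log\frac{p(\cT)}{\theta}+(1-\theta)\log\frac{K}{1-\theta}
\le\theta\log p(\cT)+\log(2K).
\end{align*}
Hence $p(\cT)\ge(2K)^{-2}$.
\end{proof}

\subsection{Passing from the group factor of $\mu$ to that of $\pi$}

The function $\varphi_{\cS}$ need not be submultiplicative, so Lemma
\ref{lem:typical} does not apply to it directly. We now construct a
submultiplicative minorant which has the correct rate of growth along $\mu$.

\begin{Prop}\label{prop:pass}
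There are a renewal $(\cW,E)$ of $\mu$, a finite set $\cS$ and $c_1>0$ such that, for
all $n\ge1$ and all $\cT\subset\cW^n$ with $\nu_n(\cT)\ge1/2$,
\begin{align*}
\sum_{u\in\cT}\varphi_{\cS}(u)e^{-P|u|}\ge c_1.
\end{align*}
\end{Prop}

\begin{proof}
Take the renewal of Lemma \ref{lem:renewal} with $\cK=\cL(\zeta)$. Call a pair
$(s,s')\in\cS_0$ \emph{admissible} if $s\zeta ws'\in\cL(z)$ for at least one
$w\in\cL(\zeta)$. In the first two steps we fix an admissible pair.

\emph{Step 1: all of $\cL(\zeta)$ is sent into $\cM$.}
For $X\in\End(U_j(\zeta))$ define $f_j(X)\in\End(U_j(z))$ by
\begin{align*}
\xi f_j(X)=\big((\xi A^{(j)}_{s\zeta})X\big)A^{(j)}_{s'}.
\end{align*}
This makes sense because $s'$ ends with $z$. The map $f=(f_1,\dots,f_k)$ is linear,
and $f(g_\zeta(w))=g_z(s\zeta ws')$ for every loop $w$ at $\zeta$.

Let $O$ be the set of $g\in H(\zeta)$ for which all components of $f(g)$ are
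invertible. It is open, and it is non-empty by admissibility. So it is irreducible
and dense in $H(\zeta)$. The points $g_\zeta(w)$, $w\in\cL(\zeta)$, which lie in $O$
are dense in $O$, and $f$ maps them into $g_z(\cR(z))$. Hence $f(O)\subset G(z)$. The
set $f(O)$ is irreducible and meets $H(z)$, so $f(O)\subset H(z)$.

Let $\fA_j\subset\End(U_j(\zeta))$ be the algebra spanned by the $j$th components of
the elements of $H(\zeta)$. By density and linearity, $f_j(X)$ preserves $U^+_j$ and
$U^-_j$ for every $X\in\fA_j$. Thus $s\zeta ws'\in\cM$ for all $w\in\cL(\zeta)$, and
$f_j$ induces a linear map $b_j:\fA_j\to\End(Y_j)$ such that
\begin{align*}
b_j\big(g^j_\zeta(w)\big)=B^{(j)}_{s\zeta ws'},\quad w\in\cL(\zeta).
\end{align*}
By admissibility, $b_j\ne0$.

\emph{Step 2: a submultiplicative minorant.}
The set $I_j=\{X\in\fA_j:b_j(\fA_jX\fA_j)=0\}$ is a proper two-sided ideal on which
$b_j$ vanishes. Choose a submultiplicative norm on $\fA_j/I_j$. For $w\in\cL(\zeta)$,
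let $N_j(w)$ be the norm of the class of $g^j_\zeta(w)$. This class is invertible, so
$N_j(w)>0$. As linear maps between finite-dimensional spaces are bounded,
\begin{align}
c\,\|B^{(j)}_{s\zeta ws'}\|\le N_j(w)\le C\,\|A^{(j)}_w\|.
\label{eq:N}
\end{align}
The function $\psi=\prod_jN_j^{\beta_j}$ is positive and submultiplicative on
$\cL(\zeta)$.

We claim that $\psi\le C\varphi_{\cS}$ for some finite $\cS$. Let
$X_j\in\fA_j/I_j$ have norm one. For each $j$, the condition
$b_j(g^jX_j\fA_j)\ne0$ defines a non-empty open set of elements $g=(g^1,\dots,g^k)$ of
$H(\zeta)$. By Proposition \ref{prop:group}, some $g_\zeta(v)$ with $v\in\cL(\zeta)$
lies in all $k$ of these sets. A second application of the proposition gives
$v'\in\cL(\zeta)$ such that
\begin{align*}
b_j\big(g^j_\zeta(v)\,X_j\,g^j_\zeta(v')\big)\ne0\quad\text{for all $j$}.
\end{align*}
By compactness of the unit spheres, finitely many pairs $(v,v')$ suffice, with a
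uniform lower bound on the norms. So for every $w\in\cL(\zeta)$, one of these pairs
satisfies
\begin{align*}
\|B^{(j)}_{s\zeta vwv's'}\|\ge c\,N_j(w)\quad\text{for all $j$}.
\end{align*}
The claim follows, with $\cS$ consisting of the pairs $(s\zeta v,v's')$.

\emph{Step 3: the choice of the pair.}
For each admissible pair and each $j$, Kingman's theorem shows that
$\log N_j(W_{1,n})/|W_{1,n}|$ converges a.s.\ to a constant
$\chi_j\in[-\infty,\infty)$. By \eqref{eq:N}, we have $\chi_j\le\lambda_j(\mu)$.

Almost surely the word $y=\zeta W_{1,n}$ has $\mu[y]>0$, and so $\pi(y)\ne0$. Apply
(iii) of Proposition \ref{prop:Y} to $y$. The pair that it provides is admissible,
since $W_{1,n}\in\cL(\zeta)$. By \eqref{eq:N},
\begin{align*}
\|\pi(\zeta W_{1,n})\|\le C\max\prod_jN_j(W_{1,n}),
\end{align*}
where the maximum is over the finitely many admissible pairs. Letting $n\to\infty$,
we find one pair for which
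\[
\sum_j\chi_j\ge\lambda(\pi,\mu)=\sum_j\lambda_j(\mu).
\]
For this pair $\chi_j=\lambda_j(\mu)$ for every $j$, so $\psi$ satisfies
\eqref{eq:exponent}. Lemma \ref{lem:typical} and the claim of Step 2 complete the
proof.
\end{proof}

\subsection{Leaving the typical words}

The next lemma says that words atypical for $\mu$ cannot have substantial weight.
Otherwise we could switch to them at any of many different times, and this would
violate the Kraft inequality.

\begin{Lem}\label{lem:switch}
Let $\cG$ be a set of words which contains all sufficiently long prefixes of
$x_0x_1\cdots$ for $\mu$-a.e.\ $x$. Then there do not exist a finite set $\cS'$ and
$c'>0$ with the following property: for every $L$ there is a finite prefix-free set
$\cV$ such that
\begin{align}
\sum_{u'\in\cV}\varphi_{\cS'}(u')e^{-P|u'|}\ge c'
\quad\text{and}\quad
yu'\notin\cG\ \text{ whenever $|y|\le L$, $u'\in\cV$}.
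\label{eq:V}
\end{align}
\end{Lem}

\begin{proof}
Suppose that $\cS'$ and $c'$ exist. Take $(\cW,E)$, $\cS$ and $c_1$ from Proposition
\ref{prop:pass}. Choose $\ell\ge1$ so that, with $\nu$-probability at least $3/4$,
every prefix of $x_0x_1\cdots$ of length at least $\ell$ lies in $\cG$. For each $n$
we can then choose a finite set $\cT_n\subset\cW^n$ with $\nu_n(\cT_n)\ge1/2$, such
that every prefix of length at least $\ell$ of a word of $\cT_n$ lies in $\cG$.

Let $(s_1,s_2)$ range over $\cS$, let $(s_3,s_4)$ range over $\cS'$, and let $v$ range
over $\cC$. Let $\cJ$ be the set of the words $s_2vs_3$, and $\cS''$ the set of the
pairs $(s_1,s_4)$. By Lemma \ref{lem:glue}, for any words $u$ and $u'$,
\begin{align}
\sum_{t\in\cJ}\varphi_{\cS''}(utu')e^{-P|utu'|}
\ge c_2\,\varphi_{\cS}(u)e^{-P|u|}\,\varphi_{\cS'}(u')e^{-P|u'|},
\label{eq:join}
\end{align}
where $c_2>0$ is a constant.

Put $n_1=\ell$. Given $n_i$, choose $\cV_i$ as in \eqref{eq:V}, with $L$ the largest
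length of a word of $\cT_{n_i}\cJ$. Then choose $n_{i+1}$ larger than the lengths of
all words of $\cT_{n_i}\cJ\cV_i$.

Fix $t\in\cJ$. We claim that the words $utu'$, for $i\ge1$, $u\in\cT_{n_i}$ and
$u'\in\cV_i$, are all different and form a prefix-free set. For a single $i$ this
holds because $\cT_{n_i}$ and $\cV_i$ are prefix-free. If $i<i'$, a word with index
$i$ has length in $[\ell,n_{i'})$ and does not lie in $\cG$. On the other hand, a word
with index $i'$ begins with a word of $\cT_{n_{i'}}$, so it is longer, and all its
prefixes with length in $[\ell,n_{i'})$ lie in $\cG$. This proves the claim.

Now sum \eqref{eq:join} over $i\le M$, $u\in\cT_{n_i}$ and $u'\in\cV_i$. Applying
Lemma \ref{lem:kraft} to $\cS''$ for each $t$, we obtain
\[
\#\cJ\cdot K\ge Mc_2c_1c'.
\]
This is false for large $M$.
\end{proof}

\begin{proof}[Proof of (i) and (ii) of Theorem \ref{thm:main}]
(i) Every ergodic equilibrium state is carried by some factor, by Proposition
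\ref{prop:tri}. Suppose that $\pi$ carries two of them, $\mu\ne\mu'$. Choose a word
$y_0$ and numbers $\theta,\theta'$ with
\[
\mu[y_0]<\theta<\theta'<\mu'[y_0].
\]
Let $n(u)$ be the number of occurrences of $y_0$ in $u$, and put
$\cG=\{u:n(u)<\theta|u|\}$. By the ergodic theorem, $\cG$ satisfies the hypothesis of
Lemma \ref{lem:switch}.

Apply Proposition \ref{prop:pass} to $\mu'$, and denote the resulting objects by
$\cW'$, $\nu'_n$, $\cS'$ and $c'$. For all large $n$ there is a finite set
$\cV\subset\cW'^{\,n}$ with $\nu'_n(\cV)\ge1/2$ whose words satisfy
$n(u')\ge\theta'|u'|$. If also $n\ge\theta L/(\theta'-\theta)$, then $\cV$ satisfies
\eqref{eq:V}. This contradicts Lemma \ref{lem:switch}.

(ii) We have already noted that $\mu[u]>0$ implies $\pi(u)\ne0$. Suppose that
$\pi(u)\ne0$ and $\mu[u]=0$. Let $\cG$ be the set of words in which $u$ does not
occur. By (iii) of Proposition \ref{prop:Y}, we have $\varphi_{\cS_0}(u)>0$. So
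$\cV=\{u\}$ satisfies \eqref{eq:V} for every $L$, with $\cS'=\cS_0$. This again
contradicts Lemma \ref{lem:switch}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:delete}]
By the variational principle for the smaller alphabet, the pressure is unchanged if
and only if some ergodic equilibrium state $\mu$ of $\Phi$ has $\mu[a]=0$. By (ii) of
Theorem \ref{thm:main}, this means that $\pi(a)=0$ for a factor that carries $\mu$.
\end{proof}

\subsection{The Gibbs inequality}

We first record three properties of the function $\widetilde\varphi$ defined in
\eqref{eq:phitilde}.

\begin{Lem}\label{lem:tilde}
\begin{enumerate}
\item We have $\widetilde\varphi(ww')\le C\widetilde\varphi(w)\widetilde\varphi(w')$
for all $w,w'\in\cR(z)$.
\item There is a finite set $\cC'\subset\cR(z)$ such that, for all $w,w'\in\cR(z)$,
some $v\in\cC'$ satisfies
$\widetilde\varphi(wvw')\ge c_0\,\widetilde\varphi(w)\widetilde\varphi(w')$.
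\item For $\mu$-a.e.\ $x\in E_z$, we have
$|w|^{-1}\log\widetilde\varphi(w)\to\Lambda(\mu)$ along the prefixes $w\in\cR(z)$ of
$x_0x_1\cdots$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $t,t'$ attain $\widetilde\varphi(ww')$. Choose $t_1,t_2\in\cD$ such that
$twt_1$ and $t_2t_1$ lie in $\cL(z)$. Then
\begin{align*}
g_z(tww't')=g_z(twt_1)\,g_z(t_2t_1)^{-1}\,g_z(t_2w't').
\end{align*}
All three elements on the right lie in $H(z)$, and the middle one ranges over a finite
set. Taking norms on the $Y_j$ gives (i).

(ii) This follows from Lemma \ref{lem:glue}, with $\cC'=\cD\cC\cD$.

(iii) The upper bound holds because $\widetilde\varphi\le C\Phi$. For the lower bound,
take $t,t'$ from (ii) of Proposition \ref{prop:Y}. The ratios
$\|B^{(j)}_{twt'}\|/\|A^{(j)}_w\|$ are bounded above. Their product is at least
$e^{-o(|w|)}$, since $\pi$ carries $\mu$. So each of them is at least $e^{-o(|w|)}$.
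\end{proof}

\begin{proof}[Proof of (iii) of Theorem \ref{thm:main}]
By (ii) of the theorem we may take $\zeta=z$. Let $(\cW,E_z)$ be the renewal of Lemma
\ref{lem:renewal} with $\cK=\cR(z)$. If a prefix of a regular loop is a loop, then this
prefix and the remaining suffix are both regular loops. So every non-empty
$w\in\cR(z)$ lies in some $\cW^r$, and
\[
\nu_r(w)=\mu[zw]/\mu[z].
\]
By Lemma \ref{lem:tilde}, a constant multiple $\psi$ of $\widetilde\varphi$ satisfies
the hypotheses of Lemma \ref{lem:typical}, with $\cS=\cD\times\cD$. Put
$p(u)=\psi(u)e^{-P|u|}$. By Lemmas \ref{lem:kraft} and \ref{lem:typical}, there are
$K$ and $c_1$ such that $p(\cW^n)\le K$ for all $n\ge0$, and $p(\cT)\ge c_1$ whenever
$\nu_n(\cT)\ge1/2$.

Fix $w\in\cW^r$ with $r\ge1$, and put $\rho=\nu_r(w)$, which is positive. We must show
that $\rho$ is comparable to $p(w)$, with constants independent of $w$. For
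$u\in\cW^n$, let $n_w(u)$ count the places at which $r$ consecutive blocks of $u$ spell
$w$. By the ergodic theorem, for all large $n$ the set
\[
\cT_n=\{u\in\cW^n:n\rho/2\le n_w(u)\le2n\rho\}
\]
has $\nu_n(\cT_n)\ge1/2$. Submultiplicativity gives
\begin{align*}
c_1n\rho/2\le\sum_{u\in\cW^n}p(u)\,n_w(u)\le nK^2p(w),
\end{align*}
which is the upper bound for $\rho$.

For the lower bound, let every word of $\cC'$ have at most $\ell$ blocks. Take
$n\le i<2n$, $u\in\cT_i$ and $u'\in\cT_{3n-i}$. By (ii) of Lemma \ref{lem:tilde}, there
are $v,v'\in\cC'$ such that $y=uvwv'u'$ satisfies
\[
p(y)\ge c\,p(u)p(w)p(u').
\]
The word $y$ has between $3n+r$ and $3n+r+2\ell$ blocks, and
$n_w(y)\le6n\rho+2r+2\ell$. The triple $(i,u,u')$ is determined by $y$, $v$, $v'$ and
the place of the inserted copy of $w$. Summing over all triples, we get
\begin{align*}
n\,c\,c_1^2\,p(w)\le(\#\cC')^2\,(6n\rho+2r+2\ell)\,(2\ell+1)K.
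\end{align*}
Dividing by $n$ and letting $n\to\infty$ gives $p(w)\le C\rho$.
\end{proof}

\section{The case of sofic shifts}\label{sec:sofic}

Since zero products are allowed, constraints on the sequences can be absorbed into the
potential. Let $X\subset\sA^{\bZ}$ be a sofic shift. It has a presentation by a
labelled graph with $q$ vertices, in which the edges leaving a vertex have distinct
labels and every edge lies on a bi-infinite path (see \cite[Chapter 3]{LM}). Define the
pressure $P_X$ by summing $\Phi$ over the words that occur in $X$. An equilibrium state
on $X$ is an invariant probability $\mu$ with $\mu(X)=1$ and
$h(\mu)+\Lambda(\mu)=P_X$.

\begin{Thm}
If $P_X>-\infty$, then $\Phi$ has at most $q\,d_1\cdots d_k$ ergodic equilibrium states
on $X$.
\end{Thm}

\begin{proof}
Let $R_a$ be the adjacency matrix of the edges labelled $a$. Each row of $R_u$ has at
most one non-zero entry, and that entry is $1$. Hence $1\le\|R_u\|\le\sqrt q$ if $u$
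occurs in $X$, and $R_u=0$ otherwise. It follows that $\lambda(R,\mu)=0$ if $\mu(X)=1$,
and $\lambda(R,\mu)=-\infty$ otherwise.

The potential $\|R_u\|\Phi(u)$ is of the form \eqref{eq:Phi}. Its pressure is $P_X$,
and its equilibrium states are those of $\Phi$ on $X$. Now apply Theorem
\ref{thm:main}.
\end{proof}

By passing to a higher block presentation, finiteness also follows when the matrices
depend on finitely many consecutive letters.

\section{Appendix: Triangular products and Zariski closures}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
The left-hand side equals $\lambda(T,\mu)$, which is at least each
$\lambda(\pi_i,\mu)$. For the converse, by induction it suffices to treat block
triangular matrices with two diagonal blocks $B$ and $B'$. Let $L$ be a real number
larger than $\lambda(B,\mu)$ and $\lambda(B',\mu)$.

Choose $\ell$ and $M$ so that the bounded function
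\[
f(x)=\max\{\ell^{-1}\log\|B_{x_0\cdots x_{\ell-1}}\|,\,-M\}
\]
has integral less than $L$. Cut the word $x_s\cdots x_{t-1}$ into blocks of length
$\ell$ and two shorter end pieces, and average over the $\ell$ possible phases. This
gives
\begin{align*}
\log\|B_{x_s\cdots x_{t-1}}\|\le\sum_{i=s}^{t-1}f(\sigma^ix)+C.
\end{align*}
By the ergodic theorem, the right-hand side is a.s.\ at most $(t-s)L+o(n)$, uniformly
in $0\le s\le t\le n$. The same bound holds for $B'$.

The off-diagonal block of a product of length $n$ is a sum of $n$ terms. Each term is a
product of $B$'s, one bounded matrix, and a product of $B'$'s. So the whole product has
norm at most $e^{nL+o(n)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
Write $G=G(z)$. Left and right translations are homeomorphisms, so $G$ is a monoid. For
$g\in G$ the closed sets $g^nG$ decrease. The topology is Noetherian, so
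$g^nG=g^{n+1}G$ for some $n$, and hence $gG=G$. Thus $G$ is a group.

It has finitely many irreducible components. Some point lies in only one of them, and
translations permute them. So they are disjoint, and therefore open in $G$. Let $H$ be
the component containing the identity. For $g\in H$, the component $g^{-1}H$ contains
the identity, so it equals $H$. For $g\in G$, the same holds for $g^{-1}Hg$. Hence $H$
is a normal subgroup, and the components are its cosets.

As the cosets are open, the dense set $g_z(\cR(z))$ meets each of them in a dense
subset. Finally, finitely many non-empty open subsets of the irreducible set $H$ have a
non-empty open intersection, which meets $g_z(\cL(z))$.
\end{proof}

\end{document}
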